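\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,mathtools,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\hH}{\widehat H}
\newcommand{\hv}{\widehat v}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stable real spectrum]{Stable real spectrum of $\PT$ symmetric quasi-periodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

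\begin{abstract}
At every irrational frequency, we exhibit open sets of $\PT$ symmetric quasi-periodic potentials with real spectrum. The potential $2\lambda\cos x$ has such a neighborhood, in the analytic norm of the strip $|\Im x|<h$, if and only if $e^{-h}<|\lambda|<1$. We also locate the breaking of $\PT$ symmetry, both in an explicit class with no smallness assumption and near every even self-adjoint operator of type I. Outside a nowhere dense set of these potentials, the spectrum is real if and only if the Lyapunov exponent vanishes on it, if and only if the winding number vanishes off it.
\end{abstract}
\maketitle

\section{Introduction}
Consider the quasi-periodic Schr\"odinger operator on $\ell^2(\Z)$
\begin{equation}\label{op}
(H_{v,x}\psi)_n=\psi_{n+1}+\psi_{n-1}+v(x+n\alpha)\psi_n ,
\end{equation}
where $x\in\T=\R/2\pi\Z$ and $v$ is analytic. Throughout the paper $\alpha/2\pi$ is an arbitrary irrational number, so the spectrum $\Sigma_v$ does not depend on $x$. For real $v$, these operators are understood in great detail, in large part through Avila's global theory \cite{Av}. For complex $v$, they model non-Hermitian quasicrystals. Here physicists have predicted \cite{Lo} and observed \cite{WKLS} a \emph{triple phase transition}: the spectrum leaves the real axis, the states localize, and a winding number jumps, all at the same moment. The existing proofs of real spectrum, and of this coincidence, concern special families. The aim of this paper is to show that both phenomena hold on open sets of potentials.

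\subsection{Real spectrum}
The potential $v=\sum_k\hv_ke^{ikx}$ is \emph{$\PT$ symmetric} if $\overline{v(x)}=v(-x)$, that is, if all $\hv_k$ are real. For $h>0$, let $\cP_h$ be the real Banach space of such potentials with the norm $\|v\|_h=\sum_k|\hv_k|e^{h|k|}$. Its real-valued elements are exactly its even elements.

Following the discovery of Bender and Boettcher \cite{BB}, Wang, You and Zhou \cite{WYZ} asked which $\PT$ symmetric operators have real spectrum. Two families of non-real potentials are known to do so in \eqref{op}. The first has one-sided Fourier series. It begins with Sarnak's example $\lambda e^{ix}$ \cite{Sa,Bo}, and \cite{WYZ} proves $\Sigma_v=[-2,2]$ for all small one-sided potentials at Diophantine frequencies, also with several or infinitely many frequencies. The second consists of the imaginary translates $v_0(x+it)$ of a real potential $v_0$ inside its subcritical strip \cite{LZC,GJYZ}. Both families have infinite codimension in $\cP_h$.

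There is a reason to suspect that real spectrum is always this fragile. To first order, the gap with label $k$ has length $2(\hv_k\hv_{-k})^{1/2}$, and it turns into non-real spectrum when the product changes sign. There are infinitely many gaps, and they are exponentially small. Let us call $v$ \emph{stably real in $\cP_h$} if $\Sigma_w\subset\R$ for all $w$ in a neighborhood of $v$ in $\cP_h$. To our knowledge, no stably real potential was known. For the almost Mathieu operator we give a complete answer.

\begin{theorem}\label{amo}
Let $\alpha/2\pi$ be irrational, $h>0$ and $\lambda\in\R$. Then $2\lambda\cos x$ is stably real in $\cP_h$ if and only if
$$e^{-h}<|\lambda|<1.$$
\end{theorem}

The phenomenon is not only perturbative. Here is a sufficient condition that does not involve $\alpha$.

\begin{theorem}\label{explicit}
Let $v$ be $\PT$ symmetric with $\hv_0=0$. Suppose that, for both signs,
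$$0<\hv_{\pm1}\le\frac12,\qquad \sum_{k\ge2}|\hv_{\pm k}|\Big(\frac7{\hv_{\pm1}}\Big)^k\le1 .$$
Then $\Sigma_v\subset\R$ for every irrational frequency.
\end{theorem}

No relation is imposed between the positive and the negative harmonics. When the negative ones tend to zero, we reach one-sided potentials as in \cite{Sa,WYZ}.

\subsection{Lyapunov exponent and the triple transition}
Let $L(E,\ep)$ be the Lyapunov exponent of the cocycle $(\alpha,S_{E,v}(\cdot+i\ep))$, where
$$S_{E,v}(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},$$
and put $L(E)=L(E,0)$. The function $L(E,\cdot)$ is convex and piecewise affine with integer slopes \cite{Av}. For $E\notin\Sigma_v$ it is affine near $0$. Its slope $\omega(E)$ there is, up to sign, the winding number used in physics \cite{WWYZ}.

We say that $E\in\C$ is of \emph{type I} if the open strip on which $v$ is considered contains heights $\ep_-<0<\ep_+$ such that $L(E,\cdot)$ has slope $\pm1$ near $\ep_\pm$. For real $E$ and $v$, this is the notion of Ge, Jitomirskaya and You \cite{GJY}. At a type I energy we set
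\begin{equation}\label{Lpm}
L_\pm(E)=L(E,\ep_\pm)\mp\ep_\pm,\qquad L_0(E)=\min_\ep L(E,\ep).
\end{equation}
These numbers do not depend on the choice of $\ep_\pm$. We call $v$ \emph{reciprocal} if $L_+\equiv L_-$ near some point of $\Sigma_v$. Real even potentials are reciprocal.

\begin{definition}\label{coslike}
A $\PT$ symmetric potential $v$ is \emph{cosine-like} if it is holomorphic near a strip $\ep_-\le\Im x\le\ep_+$ with $\ep_-<0<\ep_+$, and
\begin{enumerate}
\item $|v|>4+\|v\|_{L^\infty(\T)}$ on the two boundary lines;
\item the curve $x\mapsto v(x+i\ep_\pm)$ has winding number $\mp1$ about $0$;
\item the real numbers $v(i\ep_-)$ and $v(i\ep_+)$ have the same sign.
\end{enumerate}
\end{definition}

Such a potential need not be small, and need not be close to a real one. Our main result is the following.

\begin{theorem}\label{main}
Let $\alpha/2\pi$ be irrational. Assume one of the following.
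\begin{enumerate}
\item[(A)] $v$ is cosine-like.
\item[(B)] $v\in\cP_h$ is sufficiently close to a real even $v_0\in\cP_h$, all of whose spectral energies are of type I in the strip $|\Im x|<h$.
\end{enumerate}
Then $\Sigma_v$ has a neighborhood $\Omega$ of type I energies, and the following hold.
\begin{enumerate}
\item $\Sigma_v=\{E\in\Omega:\ L_0(E)=\max\{0,L_+(E),L_-(E)\}\}$. Every $E\in\C$ with $L(E)=0$ is real. The set $\Sigma_v\setminus\R$ is a union of analytic arcs, locally finite in $\C\setminus\R$.
\item If $v$ is not reciprocal, then $L(E)=0$ for all but countably many $E\in\Sigma_v\cap\R$, and
$$\Sigma_v\subset\R\iff L=0\text{ on }\Sigma_v\iff\omega=0\text{ on }\C\setminus\Sigma_v .$$
\item Suppose that $v\in\cP_h$ and, in case {\rm(A)}, that $|\ep_\pm|<h$. Then the reciprocal potentials near $v$ lie in finitely many real analytic hypersurfaces of $\cP_h$.
\end{enumerate}
\end{theorem}

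Part (2) is the triple transition, with localization understood as positivity of the Lyapunov exponent. Earlier results of this kind concern imaginary translates of real potentials \cite{LZC,GJYZ} and Sarnak's example \cite{WYZ}. Recall that a real potential is \emph{subcritical} if $L(E,\cdot)$ vanishes near $0$ for each $E$ in its spectrum.

\begin{corollary}\label{stable}
Every subcritical $v_0$ as in {\rm(B)} is stably real in $\cP_h$.
\end{corollary}

Some exception is needed in part (2), because a real potential may have a positive Lyapunov exponent. For polynomial perturbations of the almost Mathieu operator, real potentials are the only exception.

\begin{proposition}\label{poly}
Let $|\lambda|>1$ and $m\ge1$. A $\PT$ symmetric trigonometric polynomial of degree at most $m$, sufficiently close to $2\lambda\cos x$, has real spectrum if and only if it is real-valued.
\end{proposition}

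\begin{remark}
The sign condition in Definition \ref{coslike} cannot be dropped; see Remark \ref{sign}, and see \cite{KO} for the Mathieu operator with non-real coupling. We do not classify all $\PT$ symmetric potentials with real spectrum. In particular, we do not know whether a reciprocal potential must be real, or whether a stably real potential must be of type I.
\end{remark}

\subsection{Higher-dimensional lattices}
Stability does not depend on the transfer matrices of \eqref{op}. Let $\Delta$ be the adjacency operator of $\Z^d$.

\begin{theorem}\label{Zd}
Let $\alpha_1,\dots,\alpha_d,2\pi$ be rationally independent, let $0<|\lambda|<1$, and let $|\lambda|e^h>4d+3$. For every $v\in\cP_h$ sufficiently close to $2\lambda\cos x$, the operator $\Delta+v(x+\langle n,\alpha\rangle)$ on $\ell^2(\Z^d)$ has real spectrum.
\end{theorem}

\subsection{Methods and mechanism}
The proof in \cite{WYZ} is a KAM iteration that handles resonances one at a time. Our proofs of real spectrum involve no small divisors. The Aubry dual of a $\PT$ symmetric operator is a \emph{real} long-range matrix, although not a symmetric one. At a type I energy, its solutions of moderate growth form a plane, called the center, and the shift acts on this plane as a two-dimensional cocycle. For real $E$ this cocycle is real, so it has a rotation number.

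We show that the center has distinct Lyapunov exponents, and that $L_0>0$, at every non-real energy. In case (B) the reason is that the center turns monotonically with $E$, and monotonicity is an open condition among real cocycles. In case (A) we use a count in the spirit of Sturm. The rotation number changes by at least $\pi$ along the real axis, and this already accounts for the entire Riesz mass of $L_0$. Non-real spectrum can then occur only where one of the two exponents of the center is zero. This is the mechanism that produces the eigenvalue curves of the Hatano--Nelson model \cite{GK}.

Several tools come from the self-adjoint theory. The dual center was developed in \cite{GJYZ,GJ,GJY}, and was realized in weighted spaces in \cite{LWYZ,LWWZ}. Its monotonicity for real potentials is due to Li, Xu and Zhou \cite{LXZ}, and the passage from monotonicity to invariant cones is that of Avila and Krikorian \cite{AK}. Since we need complex potentials, we give a short construction of the center from two Green's functions, and we reprove monotonicity in that setting.

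For $|\lambda|<e^{-h}$, we collapse a gap by a small even perturbation and then open it in the imaginary direction. Perturbations that collapse gaps of the subcritical almost Mathieu operator have been announced by Argentieri and Avila (see \cite{LXZ}). We prove the symmetric statement that we need.

\subsection{Organization of the paper}
Section 2 collects known facts. Section 3 constructs the center, and Section 4 studies it at non-real energies. Section 5 proves Theorems \ref{main}, \ref{explicit} and \ref{Zd} and Corollary \ref{stable}. Section 6 proves Theorem \ref{amo} and Proposition \ref{poly}. The Appendix contains the proof of Lemma \ref{convert}.

\section{Preliminary}
Integrals over tori are taken with respect to normalized Haar measure.

\subsection{Quasi-periodic cocycles}
Consider a continuous invertible linear cocycle $C$ over a minimal translation of a torus, with iterates $C_n(\theta)=C(\theta+(n-1)\alpha)\cdots C(\theta)$. We use three standard facts.

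\emph{Uniform bound} \cite{Fu}. If $\gamma$ is the top Lyapunov exponent, then $\sup_\theta\|C_n(\theta)\|\le e^{\gamma n+o(n)}$ as $n\to+\infty$.

\emph{Cone criterion}. Suppose that $C$ takes values in $\mathrm{GL}(2,\C)$, and that for some $n$ all the $C_n(\theta)$ map a fixed closed disc of $\mathbb{PC}^2$ into its interior. Then $C$ is \emph{dominated}: it preserves a continuous splitting into two line bundles with distinct exponents.

\emph{Rotation number} \cite{He}. Let $C:\T\to\mathrm{GL}^+(2,\R)$ be homotopic to a constant, and lift its action on arguments of vectors to $\R$. Then $C_n(\theta)$ increases arguments by $n\rho+o(n)$, uniformly, and $\rho$ depends continuously on the lifted cocycle. If $C$ has a continuous invariant field of real lines, then $\rho\in\frac\alpha2\Z+\pi\Z$.

\subsection{Global theory}
\begin{proposition}[\cite{Av,AJS,GJYZ}]\label{global}
The function $L(E,\ep)\ge0$ is continuous in $(E,\ep,v)$. The following conditions are equivalent:
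\begin{enumerate}
\item $E\notin\Sigma_{v(\cdot+i\ep)}$;
\item $(\alpha,S_{E,v}(\cdot+i\ep))$ is uniformly hyperbolic;
\item $L(E,\ep)>0$ and $L(E,\cdot)$ is affine near $\ep$.
\end{enumerate}
\end{proposition}

When these conditions hold, we say that the height $\ep$ is \emph{regular} for $E$. Regularity is open in $(E,\ep,v)$, and the slope $\partial_\ep L$ is locally constant on the regular set. On that set $L$ is pluriharmonic in $(E,v)$. Its derivative with respect to $v$ in the direction $w$ is \cite[Section 3]{Av}
\begin{equation}\label{deriv}
\Re\int w(x+i\ep)\,(H_{v,x+i\ep}-E)^{-1}(0,0)\,dx .
\end{equation}

If $a(x)=E-v(x+i\ep)$ satisfies $|a|>2$ on $\T$, then $\ep$ is regular, and the slope is minus the winding number of $a$. Indeed, the multiplier on the unstable line solves $m(x)=a(x)-1/m(x-\alpha)$ with $|m-a|<1$, and $L=\int\log|m|$.

Reversing the order of a product of Schr\"odinger matrices does not change its norm. Hence replacing $v(x)$ by $v(-x)$ replaces $L(E,\ep)$ by $L(E,-\ep)$. For the same reason, $\PT$ symmetric potentials satisfy
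\begin{equation}\label{sym}
L(\overline E,\ep)=L(E,\ep).
\end{equation}

\subsection{Aubry duality}
The dual operator is
$$(\hH_\theta u)_n=\sum_k\hv_ku_{n-k}+2\cos(\theta+n\alpha)u_n .$$
The unitary map $\Psi(x,n)\mapsto\sum_n\int\Psi(x,n)e^{-ik(x+n\alpha)}e^{-in\theta}dx$ of $L^2(\T\times\Z)$ takes $\int^\oplus H_{v,x}\,dx$ to $\int^\oplus\hH_\theta\,d\theta$, and it fixes $1\otimes\delta_0$.

Let $\ell^2_\ep=\{u:\sum_n|u_n|^2e^{-2\ep n}<\infty\}$. Multiplication by $e^{-\ep n}$ identifies $\hH_\theta$ on $\ell^2_\ep$ with the dual of $v(\cdot+i\ep)$ on $\ell^2$. So $\ep$ is regular if and only if $\hH_\theta-E$ is invertible on $\ell^2_\ep$ for all $\theta$. Denote the inverse by $G^\ep_\theta$, and put
$$g^\ep_k=\int G^\ep_\theta(m,m+k)\,d\theta ,$$
which does not depend on $m$. By duality, \eqref{deriv} equals $\Re\sum_k\widehat w_kg_k^\ep$. Taking $w=iv'$ gives
\begin{equation}\label{slope}
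\partial_\ep L(E,\ep)=-\Re\sum_kk\,\hv_k\,g^\ep_k .
\end{equation}

\section{The dual center}
In this section $E$ and $v$ are arbitrary complex data.

\subsection{Construction of the center}
Let $\ep_1<\ep_2$ be regular heights. The spaces $X=\ell^2_{\ep_1}+\ell^2_{\ep_2}$ and $Y=\ell^2_{\ep_1}\cap\ell^2_{\ep_2}$ are weighted $\ell^2$ spaces, with weights $\min_je^{-\ep_jn}$ and $\max_je^{-\ep_jn}$ respectively. Define
$$\cC_\theta=\cC_\theta^{\ep_1,\ep_2}=\{u\in X:\ \hH_\theta u=Eu\}.$$
The shift $(Tu)_n=u_{n+1}$ maps $\cC_\theta$ onto $\cC_{\theta+\alpha}$. Let $\chi$ be the indicator function of $\{n\ge0\}$, and let $K=[\hH_\theta,\chi]$. The entries $K(n,m)=\hv_{n-m}(\chi(m)-\chi(n))$ do not depend on $\theta$ or $E$.

\begin{lemma}\label{center}
{\rm(1)} The operator $\Pi_\theta=(G_\theta^{\ep_2}-G_\theta^{\ep_1})K$ is a finite rank projection of $X$ onto $\cC_\theta$. It is holomorphic in $(E,v)$ and analytic in $\theta$. It is real when $E$ and all $\hv_k$ are real.

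{\rm(2)} $\dim\cC_\theta=\partial_\ep L(E,\ep_2)-\partial_\ep L(E,\ep_1)$.
\end{lemma}

\begin{proof}
Write $K:X\to Y$ in the natural orthonormal bases. On the diagonal $n-m=k$ it has at most $|k|$ non-zero entries. Their modulus is $|\hv_k|e^{-k\ep_1}$ if $k>0$, and $|\hv_k|e^{-k\ep_2}$ if $k<0$. The entries are thus summable, so $K$ and $\Pi_\theta$ are of trace class.

The range of $\Pi_\theta$ lies in $\cC_\theta$. If $u\in\cC_\theta$, then $\chi u\in\ell^2_{\ep_2}$ and $(1-\chi)u\in\ell^2_{\ep_1}$, and
$$Ku=(\hH_\theta-E)\chi u=-(\hH_\theta-E)(1-\chi)u .$$
Therefore $\Pi_\theta u=\chi u+(1-\chi)u=u$. The remaining claims in (1) are clear from the formula.

The rank of $\Pi_\theta$ is its trace, and it does not depend on $\theta$. Since $\sum_m(\chi(m)-\chi(m+k))=-k$, we have $\int\operatorname{tr}(G_\theta^{\ep_j}K)\,d\theta=-\sum_kk\hv_kg_k^{\ep_j}$. Take real parts and use \eqref{slope}.
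\end{proof}

\begin{lemma}\label{dich}
Let $\ep_1<\ep<\ep_2$. Suppose that $\cC=\cC^s\oplus\cC^u$ is a continuous $T$-invariant splitting, in which one summand may be zero. If the exponents of $T$ are less than $\ep$ on $\cC^s$ and greater than $\ep$ on $\cC^u$, then $\ep$ is regular.
\end{lemma}

\begin{proof}
Decompose the vector $(G_\theta^{\ep_2}-G_\theta^{\ep_1})\delta_0\in\cC_\theta$ as $\kappa^s+\kappa^u$, and put
$$\phi_\theta=G_\theta^{\ep_1}\delta_0+\kappa^s=G_\theta^{\ep_2}\delta_0-\kappa^u .$$
Then $(\hH_\theta-E)\phi_\theta=\delta_0$. Use the first expression for $n\ge0$ and the second for $n\le0$. The uniform bound, applied to $T|_{\cC^s}$ and $T^{-1}|_{\cC^u}$, gives $e^{-\ep n}|\phi_\theta(n)|\le Ce^{-c|n|}$ for all $\theta$, with some $c>0$. Hence the matrix $\phi_{\theta+m\alpha}(n-m)$ is a bounded right inverse of $\hH_\theta-E$ on $\ell^2_\ep$.

By duality, $\int^\oplus(H_{v,x+i\ep}-E)\,dx$ has a right inverse. This operator equals its transpose, so it is invertible.
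\end{proof}

\subsection{Type I energies}
Let $E$ be of type I. The heights $\ep_\pm$ are regular, because a non-negative function cannot vanish inside an interval on which it has slope $\pm1$. So type I is an open condition, and $L_\pm$ are harmonic in $E$. By Lemma \ref{center}, the \emph{center} $\cC=\cC^{\ep_-,\ep_+}$ has rank two. Let $\gamma_-\le\gamma_+$ be the Lyapunov exponents of $T$ on it.

\begin{proposition}\label{profile}
At a type I energy, $\gamma_+=L_0-L_+$ and $\gamma_-=L_--L_0$. Both lie in $(\ep_-,\ep_+)$, and
\begin{equation}\label{three}
L(E,\ep)=\max\{L_-(E)-\ep,\ L_0(E),\ L_+(E)+\ep\},\qquad\ep_-\le\ep\le\ep_+ .
\end{equation}
Moreover,
\begin{equation}\label{spec}
E\in\Sigma_v\iff L_0(E)=\max\{0,L_+(E),L_-(E)\},
\end{equation}
and $L_0$ is harmonic near every point at which
\begin{equation}\label{star}
L_0>\max\Big\{0,\frac{L_++L_-}2\Big\}.
\end{equation}
\end{proposition}

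\begin{proof}
For $n\ge0$, the norms of $T^n$ and $T^{-n}$ on $X$ are at most $e^{\ep_+n}$ and $e^{-\ep_-n}$. So $\ep_-\le\gamma_-\le\gamma_+\le\ep_+$.

Neither exponent $\gamma\in\{\gamma_-,\gamma_+\}$ is a regular height. Indeed, the Oseledets theorem gives some $\theta$ and some $0\ne u\in\cC_\theta$ with $|u_n|\le e^{\gamma n+o(|n|)}$ as $n\to\pm\infty$. If $\gamma$ were regular, $u$ would belong to $\cC_\theta^{\gamma-\delta,\gamma+\delta}$ for small $\delta>0$. This space is zero by Lemma \ref{center}(2).

By Lemma \ref{dich} with a trivial splitting, all heights in $[\ep_-,\gamma_-)$ and in $(\gamma_+,\ep_+]$ are regular. The slopes there are therefore $-1$ and $1$. Since $\gamma_\pm$ are not regular, they are corners of $L(E,\cdot)$. If $\gamma_-<\gamma_+$, the slope between them is an integer strictly between $-1$ and $1$, hence zero. This proves \eqref{three} and the formulas for $\gamma_\pm$.

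By Proposition \ref{global}, $E\in\Sigma_v$ if and only if $0$ is a corner or $L(E)=0$. As $2L_0\ge L_++L_-$, the first alternative means $L_0=\max\{L_+,L_-\}$. The second means $L_0=0\ge L_\pm$. This gives \eqref{spec}.

Finally, under \eqref{star} the flat piece of \eqref{three} has positive length and positive height. A height $\ep$ inside it is regular, and $L_0=L(\cdot,\ep)$ near $E$.
\end{proof}

\section{The center at non-real energies}
From now on the potentials are $\PT$ symmetric. We prove that \eqref{star} holds off the real axis in both cases of Theorem \ref{main}.

\subsection{Perturbations of self-adjoint operators}
\begin{proposition}\label{mono}
Let $v_0\in\cP_h$ be real and even, and let $E_0\in\R$ be of type I for $v_0$. There are a disc $D$ centered at $E_0$ and a neighborhood $\mathcal U$ of $v_0$ in $\cP_h$ with the following property. For $v\in\mathcal U$, every $E\in D$ is of type I, and for $E\in D\setminus\R$ the center is dominated and \eqref{star} holds.
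\end{proposition}

\begin{proof}
As $L(E_0,\cdot)$ is even for $v_0$, we may take $\ep_-=-\ep_+$. These heights serve for all $(E,v)$ near $(E_0,v_0)$. A dot denotes $\partial_E$.

\textbf{Step 1: the Wronskian.} Let $v=v_0$, so that $\hH_\theta$ is a symmetric matrix. Then $W(u,u')=\sum_n(Ku)_nu'_n$ is a bounded antisymmetric bilinear form on $X$. Moving the cut by one site gives
$$W(Tu,Tu')-W(u,u')=(\hH_\theta u)_0u'_0-u_0(\hH_\theta u')_0 .$$
Thus $T$ preserves $W$ on the center. If $u=u(E)\in\cC_\theta$ is a differentiable family, then $\hH_\theta\dot u=E\dot u+u$, and so
\begin{equation}\label{green}
W(T^nu,T^n\dot u)-W(u,\dot u)=-\sum_{j=0}^{n-1}u_j^2 .
\end{equation}
By symmetry, $G_\theta^{\ep_-}$ is the transpose of $G_\theta^{\ep_+}$. For $u\in\cC_\theta$ we therefore have
$$u_n=(\Pi_\theta u)_n=-W\big(u,(G_\theta^{\ep_+}-G_\theta^{\ep_-})\delta_n\big).$$
The second argument lies in $\cC_\theta$. Hence $W$ is non-degenerate on $\cC_\theta$.

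\textbf{Step 2: a frame.} At $(E_0,v_0)$, the real vectors of $\cC$ form a plane bundle over $\T$. It is oriented by $W$, and hence trivial. Choose a continuous real frame $F_0(\theta):\C^2\to\cC_\theta$ with $W(F_0\xi,F_0\eta)=\det(\xi,\eta)$. For nearby parameters put
$$F(E,v,\theta)=\Pi_\theta(E,v)F_0(\theta)\big(I+(E-E_0)M(\theta)\big).$$
By non-degeneracy, there is a unique continuous real matrix $M(\theta)$ such that $W(F_0\xi,\dot F\eta)=0$ at $(E_0,v_0)$ for all $\xi,\eta$. Define $C=C(E,v,\theta)$ by $TF(\theta)=F(\theta+\alpha)C(\theta)$. It is holomorphic in $E$ and jointly continuous. It is real for $E\in\R$ and $v\in\cP_h$.

\textbf{Step 3: monotonicity.} At $(E_0,v_0)$, apply \eqref{green} to $u=F(\theta)\xi$ with $\xi\in\R^2$. This gives
$$\det(C_n\xi,\dot C_n\xi)=-\sum_{j=0}^{n-1}u_j^2 .$$
A non-zero $u\in\cC_\theta$ cannot vanish for all $j\ge0$, since it would then lie in $\ell^2_{\ep_-}$. By compactness there is an $n$ for which the right side is negative for all $\theta$ and all $\xi\ne0$. Fix this $n$ and put $N=C_n^{-1}\dot C_n$. Since $\det C_n=1$ at $(E_0,v_0)$, continuity gives $c>0$ such that
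$$\det(\xi,N\xi)\le-c|\xi|^2\qquad(\xi\in\R^2,\ \theta\in\T)$$
for all real $E$ near $E_0$ and all $v\in\cP_h$ near $v_0$.

\textbf{Step 4: an invariant disc.} For $\xi\in\C^2$ let $q(\xi)=\det(\Re\xi,\Im\xi)$. The set $\{q\le0\}$ is a closed disc in $\mathbb{PC}^2$, and a real matrix multiplies $q$ by its determinant. For real $E$ we have $C_n(E+iy)=C_n(E)(I+iyN+O(y^2))$, and
$$q\big((I+iyN)\xi\big)=q(\xi)+y\det(\Re\xi,N\Re\xi)+y\det(\Im\xi,N\Im\xi)+O(y^2|\xi|^2).$$
The error terms are uniform. So for small $y>0$, every $C_n(E+iy,v,\theta)$ maps $\{q\le0\}$ into its interior, and the center is dominated. The case $y<0$ follows by complex conjugation.

Thus $2L_0-L_+-L_-=\gamma_+-\gamma_->0$. By Lemma \ref{dich}, the heights in $(\gamma_-,\gamma_+)$ are regular, so $L_0>0$ as well.
\end{proof}

\subsection{Cosine-like potentials}
Let $v$ be cosine-like, and choose $R$ and $R'$ with
$$2+\|v\|_\infty<R<R'<\min_{x,\pm}|v(x+i\ep_\pm)|-2 .$$
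The disc $\Omega=\{|E|<R'\}$ contains $\Sigma_v$. By Section 2.2, all its points are of type I.

\begin{proposition}\label{count}
There is a probability measure $\mu$ on $[-R,R]$ such that $L_0(E)=\int\log|E-t|\,d\mu(t)$. Inequality \eqref{star} holds on $\Omega\setminus\R$.
\end{proposition}

\begin{proof}
\textbf{Step 1: total mass.} On $\Omega$, the function $L_0=\gamma_++L_+$ is subharmonic, because $\gamma_+$ is the top exponent of a holomorphic family of cocycles. For $|E|>2+\|v\|_\infty$, the height $0$ is regular with slope zero. There $\min_\ep L(E,\ep)=L(E)$ is harmonic and equals $\log|E|+o(1)$. Hence $L_0$ extends to $\C$ as the logarithmic potential of a probability measure $\mu$. Since $L_0\ge0$, this measure has no atoms. We must show that $\mu([-R,R])\ge1$.

\textbf{Step 2: total rotation.} In $\hH_\theta$, replace $2\cos(\theta+n\alpha)$ by $2s\cos(\theta+n\alpha)$, where $0\le s\le1$. By a Neumann series, $\hH_\theta-E$ remains invertible on $\ell^2_{\ep_\pm}$ for $|E|\le R$, and on $\ell^2_0$ for $E=\pm R$. The projections of Lemma \ref{center}(1) are continuous in $s$, so their ranks are constant. We obtain a real plane bundle over the set of $(E,s,\theta)\in[-R,R]\times[0,1]\times\T$. For $E=\pm R$, it contains the invariant real line bundle $\cC^{0,\ep_+}$.

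At $s=0$ the bundle does not depend on $\theta$. Choose a continuous real frame there that does not depend on $\theta$, and extend it continuously to all $s$. Let $C(E,s,\theta)$ be the matrix of $T$ in this frame.

Consider $s=0$, and regard $v$ as a function of $z=e^{ix}$ on the annulus $e^{-\ep_+}\le|z|\le e^{-\ep_-}$. It is real for real $z$. On each boundary circle the winding number is odd and $v(\bar z)=\overline{v(z)}$, so $v$ has opposite signs at the two real points of the circle. After replacing $x$ by $x+\pi$ if necessary, Definition \ref{coslike}(3) gives $v>R$ at the two positive boundary points and $v<-R$ at the two negative ones.

Now $|v|<R$ at $z=\pm1$. So $v(z)=R$ has two distinct positive roots in the annulus, and $v(z)=-R$ has two distinct negative roots. Each root gives a vector $u_n=z^{-n}$ of the center, with $Tu=z^{-1}u$. Thus $C(R,0)$ has positive eigenvalues and $C(-R,0)$ has negative ones.

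It follows that $\det C>0$ everywhere, and that every $C(E,s,\cdot)$ is homotopic to a constant. Choose lifts continuously in $(E,s)$, and let $\rho(E,s)$ be the rotation number. Then $\rho(R,0)\in2\pi\Z$ and $\rho(-R,0)\in\pi+2\pi\Z$. The functions $\rho(\pm R,\cdot)$ are continuous with values in $\frac\alpha2\Z+\pi\Z$, so they are constant. Writing $\rho(E)=\rho(E,1)$, we conclude that
\begin{equation}\label{turn}
|\rho(R)-\rho(-R)|\ge\pi .
\end{equation}

\textbf{Step 3: rotation forces real mass.} Let $s=1$ and $E_0\in[-R,R]$. Apply $\Pi_\theta(E)$ to the frame at $E_0$. On a small disc $D$ about $E_0$, this gives a frame that is holomorphic in $E$ and real for real $E$. It agrees with the previous frame at $E_0$, so it yields the same function $\rho$. We use this frame on $D$. Let $e_\phi=(\cos\phi,\sin\phi)^T$, and put
$$f_{n,\theta,\phi,\psi}(E)=e_\phi^TC_n(E,\theta)e_\psi,\qquad U_n=\frac1n\iiint\log|f_{n,\theta,\phi,\psi}|\,d\theta\,d\phi\,d\psi .$$
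The Mahler measure of a polynomial of bounded degree is comparable to its norm. Hence $\iint\log|e_\phi^TAe_\psi|\,d\phi\,d\psi=\log\|A\|+O(1)$ for all complex matrices $A\ne0$. So $U_n\to\gamma_+$ pointwise and locally boundedly on $D$. The Riesz measures $\mu_n$ of $U_n$ therefore converge vaguely to $\mu|_D$.

The measure $\mu_n$ is $1/n$ times the average of the zero counting measures of the functions $f_{n,\theta,\phi,\psi}$. Let $[a,b]\subset D\cap[-R,R]$. As $E$ runs from $a$ to $b$, the real vector $C_n(E,\theta)e_\psi$ turns through the angle $n(\rho(b)-\rho(a))+o(n)$. It is thus orthogonal to $e_\phi$ at least $n|\rho(b)-\rho(a)|/\pi-o(n)$ times. Consequently,
$$\mu([a,b])\ge\limsup_n\mu_n([a,b])\ge\frac{|\rho(b)-\rho(a)|}\pi .$$
Sum this over a fine partition of $[-R,R]$. Since $\mu$ has no atoms, \eqref{turn} gives $\mu([-R,R])\ge1$.

\textbf{Step 4: strict inequalities.} Since $\mu$ is supported on $\R$, the function $L_0\ge0$ is strictly increasing in $|\Im E|$. So it is positive off $\R$. The function $2L_0-L_+-L_-$ is non-negative and harmonic on $\Omega\setminus\R$. If it vanished at a point there, then by the minimum principle, \eqref{sym} and continuity it would vanish on all of $\Omega$. This would force $\mu=0$.
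\end{proof}

\section{Applications to Schr\"odinger operators}

\subsection{Proof of Theorem \ref{main}}
In case (A), take $\Omega$ as in Proposition \ref{count}. In case (B), let $\Omega$ be a finite union of discs from Proposition \ref{mono} that covers $\Sigma_{v_0}$. Then $\Sigma_v\subset\Omega$ for $v$ near $v_0$. In both cases \eqref{star} holds on $\Omega\setminus\R$.

\textbf{Part (1).} The formula for $\Sigma_v$ is \eqref{spec}, and it shows that $L=L_0$ on $\Sigma_v$. If $L(E)=0$, then $E\in\Sigma_v$ and $L_0(E)=0$, so $E$ is real by \eqref{star}.

On $\Omega\setminus\R$, the spectrum is the union of the zero sets of the harmonic functions $L_0-L_\pm$. Neither function vanishes identically on a component $U$ of $\Omega\setminus\R$. Otherwise $\overline U\subset\Sigma_v\subset\Omega$, so $U$ would be open and closed in a half-plane, although $\Sigma_v$ is bounded. The zero sets are therefore locally finite unions of analytic arcs.

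\textbf{Part (2).} If $L=0$ on $\Sigma_v$, then $\Sigma_v\subset\R$ by part (1). If $\Sigma_v\subset\R$, then $\C\setminus\Sigma_v$ is connected, so $\omega$ is constant on it and equals its value $0$ near infinity.

For the remaining claims, let $E\in\Sigma_v$ with $L(E)>0$. We use the following fact. A harmonic function on a disc centered on $\R$ that is even in $\Im E$ and not identically zero has isolated real zeros. Indeed, otherwise the function and its normal derivative would both vanish on a segment.

\emph{Case 1: $L_+(E)\ne L_-(E)$.} Say $L_0(E)=L_+(E)>L_-(E)$. Then \eqref{star} holds near $E$. There $f=L_0-L_+$ is harmonic and $\Sigma_v=\{f=0\}$. By part (1), $f\not\equiv0$. Hence $f<0$ at some nearby energies, and at these $\omega=1$ by \eqref{three}.

If $E$ is real, it is an isolated real zero of $f$, by \eqref{sym} and the fact above. A harmonic function has no isolated zeros in the plane. So $E$ is a limit of non-real points of $\Sigma_v$.

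\emph{Case 2: $L_+(E)=L_-(E)$.} Then \eqref{star} fails, so $E$ is real. As $v$ is not reciprocal, $E$ is an isolated real zero of $L_+-L_-$. On the other hand, $E$ is not isolated in $\Sigma_v$. If it were, the continuous function $L$ would be harmonic near $E$. Since $L\ge L_\pm$ with equality at $E$, we would get $L_+\equiv L\equiv L_-$. Thus $E$ is a limit of points that fall under Case 1.

We have shown that the real points of $\Sigma_v$ with $L>0$ form two discrete sets, so there are countably many of them. We have also shown that if $L>0$ somewhere on $\Sigma_v$, then $\Sigma_v\not\subset\R$ and $\omega\not\equiv0$.

\textbf{Part (3).} Cover $\Sigma_v$ by finitely many discs, with centers $E_j$, on each of which one pair of heights serves for all $w$ near $v$. These discs also cover $\Sigma_w$. If $w$ is reciprocal, then $f_j(w):=(L_+-L_-)(E_j;w)$ vanishes for some $j$.

Choose $h'<h$ larger than the moduli of all these heights. Each $f_j$ is real analytic near $v$ in $\cP_{h'}$, and \eqref{Lpm} gives $f_j(v(\cdot+it))=f_j(v)+2t$. So $df_j(v)$ is non-zero on $\cP_{h'}$, and hence on the dense subspace $\cP_h$. The implicit function theorem finishes the proof. \qed

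\subsection{Proof of Corollary \ref{stable} and Theorem \ref{explicit}}
By Theorem \ref{main}(1), it is enough to show in each case that $L_\pm<0$ on $\Sigma_v$.

For the corollary, \eqref{three} and subcriticality give $L_\pm<0$ on $\Sigma_{v_0}$. This persists on $\Sigma_v$ for $v$ near $v_0$, by continuity.

For the theorem, put $e^{-\ep_-}=7/\hv_1$ and $e^{\ep_+}=7/\hv_{-1}$. Both numbers are at least $14$. So $\sum_{k\ge2}|\hv_{\pm k}|\le1/196$, and $\|v\|_\infty<1.02$. On the line $\Im x=\ep_\mp$, the term $\hv_{\pm1}e^{\pm ix}$ has modulus $7$. The other terms have total modulus at most $1+(\frac12+\frac1{196})/14<1.04$. Hence $5.96<|v|<8.04$ on both lines, and the three conditions of Definition \ref{coslike} hold.

The inequalities are strict, so we may move the heights slightly inward, into the domain of holomorphy, keeping $e^{|\ep_\pm|}>13$. Thus $v$ is cosine-like. For $E\in\Sigma_v$ we have $|E|<3.02$, and the row sum norm of $S_{E,v}$ gives
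$$L_\pm(E)\le\log(3.02+8.04+1)-\log13<0.\eqno\qed$$

\begin{remark}\label{sign}
Let $v=2i\lambda\sin x$ with $0<|\lambda|<1$. It satisfies (1) and (2) of Definition \ref{coslike}, and $L_\pm=\log|\lambda|<0$. So $L=0$ on $\Sigma_v$, by \eqref{spec}. Nevertheless $\Sigma_v\not\subset\R$. Otherwise $L\ge0$ would be the logarithmic potential of a probability measure $\mu$ on $\R$ with $\int t^2d\mu=2+\int v^2=2-2\lambda^2$. The semicircle law $\nu$ on $[-2,2]$ satisfies $\int\log|E-t|\,d\nu(E)\le t^2/4-1/2$ for all real $t$. We would get $0\le\int L\,d\nu\le-\lambda^2/2$.
\end{remark}

\subsection{Proof of Theorem \ref{Zd}}
The dual operator again acts on sequences indexed by $\Z$. Its diagonal is now $2\sum_j\cos(\theta_j+n\alpha_j)$, with $\theta\in\T^d$. Call $\ep$ regular if $\hH_\theta-E$ is invertible on $\ell^2_\ep$ for all $\theta$. Lemma \ref{center}(1) and Lemma \ref{dich} hold with the same proofs.

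Let $v_0=2\lambda\cos x$ and $E_0\in[-2d-2,2d+2]$. Choose $\ep_0<h$ with $|\lambda|e^{\ep_0}>4d+3$. Then $|v_0(x\pm i\ep_0)-E_0|>2d$, so the heights $\pm\ep_0$ are regular. The dual equation is a three-term recurrence. Its transfer matrices and their inverses have row sum norm at most $(4d+2)/|\lambda|+1<e^{\ep_0}$. So the center is the whole two-dimensional space of solutions. Initial values give it a real analytic frame $F_0(\theta)$, in which $W$ is a constant multiple of the determinant. Herman's bound \cite{He} gives $\gamma_+=-\gamma_-\ge-\log|\lambda|>0$.

For $(E,v)$ near $(E_0,v_0)$, the cocycle $C$ in the frame $\Pi_\theta F_0$ is analytic on a fixed complex neighborhood of $\T^d$, and it depends continuously on $(E,v)$. Its top exponent is then continuous \cite{Po}, and so is $\gamma_-=\int\log|\det C|-\gamma_+$. Hence $\gamma_-<0<\gamma_+$ near $(E_0,v_0)$.

The proof of Proposition \ref{mono} used the dimension of the base only to find a frame. So the center is dominated for all nearby non-real $E$. By Lemma \ref{dich} with $\ep=0$, these energies are not in the spectrum. We conclude by compactness of $[-2d-2,2d+2]$, which contains the unperturbed spectrum. \qed

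\section{The almost Mathieu operator}
In this section $v_0=2\lambda\cos x$. For $\lambda\ne0$ we have \cite{Av}
\begin{equation}\label{amoL}
L(E,\ep)=\max\{0,\log|\lambda|+|\ep|\},\qquad E\in\Sigma_{v_0},
\end{equation}
and $L(E,\ep)=\log|\lambda|+|\ep|$ for every $E$ once $|\ep|$ is large. We write
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R_t=e^{tJ},\qquad\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

\subsection{Breaking the symmetry at a collapsed gap}
\begin{lemma}\label{break}
Let $v\in\cP_h$ be real and even, and let $E\in\R$. Suppose that $S_{E,v}(x)=B(x+\alpha)B(x)^{-1}$ for a continuous $B:\T\to\mathrm{SL}(2,\R)$. Then $v$ is not stably real.
\end{lemma}

\begin{proof}
Let $b(x)^T$ be the first row of $B(x)$. It is also the second row of $B(x+\alpha)$, so $b(\alpha/2)$ and $b(-\alpha/2)$ are linearly independent. Hence $P=\int bb^T$ is positive definite, and $bb^T$ is not an even function. Choose a real odd trigonometric polynomial $w$ with $P_w=\int w\,bb^T\ne0$. The equation $\det(P_w-yP)=0$ has a non-zero real root $y_0$. Changing the sign of $w$ if necessary, we may assume $y_0>0$.

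The potential $v+itw$ belongs to $\cP_h$ for real $t$. Let $L^t$ be its Lyapunov exponent. We compute
$$B(x+\alpha)^{-1}S_{E+ity,\,v+itw}(x)B(x)=I+it\,(w(x)-y)\,Jb(x)b(x)^T .$$
Fix $\tau>0$. By unique ergodicity, the product of $\lfloor\tau/t\rfloor$ consecutive factors tends to $e^{\tau N(y)}$ as $t\downarrow0$, uniformly in $x$. Here $N(y)=iJ(P_w-yP)$ has trace zero.

The matrix $N(y_0)$ is nilpotent. By subadditivity, $\limsup_{t\downarrow0}L^t(E+ity_0)/t\le\tau^{-1}\log\|e^{\tau N(y_0)}\|$, which tends to zero as $\tau\to\infty$. So $L^t(E+ity_0)=o(t)$. For large $y_1>y_0$ we have $\det N(y_1)<0$, so $e^{N(y_1)}$ is hyperbolic. Hence $L^t(E+ity_1)\ge ct$ for small $t$, with $c>0$.

If $\Sigma_{v+itw}$ were real, $L^t$ would be positive and harmonic in the upper half-plane. Harnack's inequality would then give $L^t(E+ity_0)\ge(y_0/y_1)L^t(E+ity_1)$. This fails for all small $t>0$.
\end{proof}

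\subsection{Collapsing a gap}
The next lemma is assembled from known results, in the manner of \cite{AYZ}.

\begin{lemma}\label{rot}
Let $0<|\lambda|<e^{-h}$. There are a real $E\ne\pm2\lambda\cosh h$ and maps $B:\T\to\mathrm{SL}(2,\R)$ and $\varphi:\T\to\R$, holomorphic on a strip wider than $|\Im x|\le h$, such that
$$S_{E,v_0}(x)=B(x+\alpha)R_{\varphi(x)}B(x)^{-1},\qquad2\widehat\varphi_0\notin\alpha\Z+2\pi\Z .$$
\end{lemma}

\begin{proof}
Fix $h<h''<h'<-\log|\lambda|$. Let $\|\cdot\|_\T$ be the distance to $2\pi\Z$, and put $\beta=\limsup_{k\to\infty}-\frac1k\log\|k\alpha\|_\T$. Let $\mathrm{DC}_\kappa$ be the set of $\rho$ such that $\|2\rho-k\alpha\|_\T\ge\kappa(1+|k|)^{-2}$ for all $k\in\Z$. Almost every $\rho$ belongs to some $\mathrm{DC}_\kappa$. In each case below we obtain uncountably many energies, so two values can be avoided.

\textbf{Case 1: $\beta=0$.} For $\theta\in\mathrm{DC}_\kappa$, the operator $\hH_\theta$ has an eigenvector with $|u_n|\le|\lambda|^{|n|}e^{o(|n|)}$ \cite{JL}. Let $E$ be its eigenvalue, $\psi(x)=\sum_nu_ne^{inx}$, and $U(x)=(e^{i\theta}\psi(x),\psi(x-\alpha))^T$. Then $S_{E,v_0}(x)U(x)=e^{i\theta}U(x+\alpha)$. The real and imaginary parts of $U$ extend to $|\Im x|<h'$. Their determinant is a non-zero constant, because $2\theta\notin\alpha\Z+2\pi\Z$ \cite[Theorem 2.5]{AJ}. After normalization they form $B$, with $\varphi=\pm\theta$.

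\textbf{Case 2: $\beta>0$.} Take $E\in\Sigma_{v_0}$ whose rotation number lies in some $\mathrm{DC}_\kappa$. We use two theorems, as they are stated in \cite[Section 2]{AYZ}.

By \eqref{amoL} and Avila's almost reducibility theorem \cite{Av2}, there are a constant $C$ and arbitrarily large $N$ with the following property. Some $B_N:\T\to\mathrm{PSL}(2,\R)$, bounded by $e^{CN}$ on $|\Im x|<h'$, conjugates $S_{E,v_0}$ to within $e^{-N}$ of a constant rotation on that strip.

The function $f=(B_N)_{11}+i(B_N)_{21}$ satisfies $|f|\ge e^{-CN}$ on $\R$ and $|f|\le2e^{CN}$ on the strip. The degree of $B_N$ is proportional to the slope at $0$ of the convex function $\ep\mapsto\int\log|f(x+i\ep)|\,dx$. So the degree is $O(N)$, and the new rotation number lies in $\mathrm{DC}_{\kappa'}$ with $\kappa'\ge cN^{-2}$.

By \cite{AFK,HY}, a cocycle with rotation number in $\mathrm{DC}_{\kappa'}$ that is within $c'(\kappa')^{C'}$ of a rotation on $|\Im x|<h'$ is conjugate to some $R_{\varphi(x)}$ on $|\Im x|<h''$. Here $c'$ and $C'$ do not depend on $\kappa'$. This applies for large $N$. Multiplying by $R_{x/2}$ if necessary, we make the total conjugacy $\mathrm{SL}(2,\R)$-valued. Conjugacies change the rotation number only by elements of $\frac\alpha2\Z+\pi\Z$, which gives the condition on $\widehat\varphi_0$.
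\end{proof}

For a cocycle $A$ put $A^\sharp(x)=\sigma A(-x)^{-1}\sigma$. Schr\"odinger cocycles with even potentials satisfy $A^\sharp=A$. Let $\mathfrak f$ be the space of real-valued functions on $\T$ with finite norm $\|\cdot\|_h$, and let $\mathfrak g=\mathrm{sl}(2,\mathfrak f)$. Cocycles near a Schr\"odinger cocycle can be conjugated back to Schr\"odinger form \cite{AK}. We need the following symmetric version, with no loss in the width of the strip.

\begin{lemma}\label{convert}
Let $\lambda\ne0$, let $E\ne\pm2\lambda\cosh h$ be real, and let $S=S_{E,v_0}$. For every $\delta>0$ there is $\delta'>0$ with the following property. If $P\in\mathfrak g$, $\|P\|_h<\delta'$ and $(Se^P)^\sharp=Se^P$, then $Se^P$ is conjugate to $S_{E,v_0+w}$ for some even $w\in\mathfrak f$ with $\|w\|_h<\delta$. The conjugacy is a continuous map $\T\to\mathrm{SL}(2,\R)$.
\end{lemma}

\subsection{Proof of Theorem \ref{amo}}
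\textbf{Case 1: $e^{-h}<|\lambda|<1$.} By \eqref{amoL}, $v_0$ is subcritical, and its spectral energies are of type I in the strip. Corollary \ref{stable} applies.

\textbf{Case 2: $|\lambda|>1$.} The potential $v_0(\cdot+it)\in\cP_h$ is cosine-like, with $L_\pm=\log|\lambda|\pm t$. For $t\ne0$ it is not reciprocal, and $L>0$. So its spectrum is not real, by Theorem \ref{main}(2). This case is also contained in \cite{LZC}.

\textbf{Case 3: $0<|\lambda|<e^{-h}$.} Take $E$, $B$ and $\varphi$ from Lemma \ref{rot}, and write $S=S_{E,v_0}$.

We first record a symmetry of $B$. Since $S^\sharp=S$, the map $B'(x)=\sigma B(\alpha-x)\sigma$ satisfies $S(x)=B'(x+\alpha)R_{\varphi(-x)}B'(x)^{-1}$. So $Z=B^{-1}B'$ satisfies $R_{\varphi(x)}Z(x)=Z(x+\alpha)R_{\varphi(-x)}$. Identify $\R^2$ with $\C$ and write $Z(x)z=p(x)z+r(x)\bar z$. Then
$$p(x+\alpha)=e^{i(\varphi(x)-\varphi(-x))}p(x),\qquad r(x+\alpha)=e^{i(\varphi(x)+\varphi(-x))}r(x).$$
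In particular $|r|$ is constant. If $r\ne0$, integrating the arguments gives $2\widehat\varphi_0\in\alpha\Z+2\pi\Z$, which is excluded. So $r=0$, and $Z$ takes values in the rotations.

This has two consequences. First, by the equation for $p$, the odd part of $\varphi$ has the form $\eta(x+\alpha)-\eta(x)$ with $\eta:\T\to\R$ continuous. Second, $Q=BJB^{-1}\in\mathfrak g$ is equal to $B'JB'^{-1}$, that is, $Q(x)=-\sigma Q(\alpha-x)\sigma$.

Let $f\in\mathfrak f$ be even, and put
$$A(x)=S(x)e^{f(x)Q(x)}=B(x+\alpha)R_{\varphi(x)+f(x)}B(x)^{-1}.$$
Then $A^\sharp(x)=e^{f(x)Q(x+\alpha)}S(x)=A(x)$. We can choose $f$ with $\|f\|_h$ arbitrarily small so that the even part of $\varphi+f$ is a trigonometric polynomial whose mean lies in the dense set $\alpha\Z+2\pi\Z$. Then $A$ is continuously conjugate to the identity.

By Lemma \ref{convert}, there are real even potentials arbitrarily close to $v_0$ that satisfy the hypothesis of Lemma \ref{break}. They are not stably real. The set of stably real potentials is open, so $v_0$ is not stably real either.

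The remaining values $|\lambda|\in\{0,e^{-h},1\}$ are limits of values in Cases 2 and 3. They are excluded by the same openness. \qed

\subsection{Proof of Proposition \ref{poly}}
The polynomials in question are cosine-like, with common heights $\pm\ep_0$ and a common disc $\Omega$. They satisfy $L\ge L_+>0$ on their spectra. If $\Sigma_v\subset\R$, Theorem \ref{main}(2) shows that $v$ is reciprocal, so $L_+\equiv L_-$ on $\Omega$.

Put $\check v(x)=v(-x)$. Then $L_-(E;v)=L_+(E;\check v)$. Integrating \eqref{deriv} along the segment from $\check v$ to $v$ gives
$$0=\sum_{k=1}^m(\hv_{-k}-\hv_k)P_k(E;v),\qquad P_k(E;v)=\int_0^1\Re(g^{\ep_0}_{-k}-g^{\ep_0}_k)\big(E;tv+(1-t)\check v\big)\,dt .$$

For $v=v_0$ the center contains all solutions of the dual equation. So $G^{\ep_0}_\theta\delta_0$ is the solution of $(\hH_\theta-E)u=\delta_0$ that vanishes for $n\le0$. For $k\ge1$, its $k$-th entry is a polynomial in $E$ with leading term $\lambda^{-k}E^{k-1}$. Hence $P_1,\dots,P_m$ are linearly independent on $[-1,1]$. They remain so for $v$ near $v_0$. Therefore $\hv_k=\hv_{-k}$ for all $k$, and $v$ is real-valued. The converse is self-adjointness. \qed

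\appendix
\section{Proof of Lemma \ref{convert}}
For small $(Y,w)\in\mathfrak g\times\mathfrak f$, define $\Psi(Y,w)\in\mathfrak g$ by
$$e^{-Y(x+\alpha)}S_{E,v_0+w}(x)e^{Y(x)}=S(x)e^{\Psi(Y,w)(x)} .$$
The map $\Psi$ is real analytic and vanishes at $0$. Its derivative there is
$$D\Psi(Y,w)=Y-S^{-1}Y(\cdot+\alpha)S+\begin{pmatrix}0&0\\w&0\end{pmatrix}.$$
Put $a=E-v_0$ and $Y=\begin{pmatrix}y_1&y_2\\y_3&-y_1\end{pmatrix}$. The first row of $D\Psi(Y,w)$ is
$$\big(\,y_1+y_1(\cdot+\alpha)-a\,y_3(\cdot+\alpha),\quad y_2+y_3(\cdot+\alpha)\,\big).$$

The function $a$ has no zeros on $|\Im x|=h$. So $a\mathfrak f$ consists of the elements of $\mathfrak f$ that vanish, with multiplicity, at the zeros of $a$ in the strip. It is a closed subspace of finite codimension. The map $y_1\mapsto y_1+y_1(\cdot+\alpha)$ has dense range, since $1+e^{ik\alpha}\ne0$ for all $k$. The sum of these two subspaces is therefore $\mathfrak f$, and the first entry can be prescribed. The other entries are then adjusted by $y_2$ and $w$. So $D\Psi$ is onto.

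Now consider the bounded linear involutions
$$(Y,w)\mapsto\big(\sigma Y(\alpha-\cdot)\sigma,\ w(-\cdot)\big),\qquad P\mapsto P^*=-S^{-1}\sigma P(-\cdot)\sigma S .$$
The second is defined so that $(Se^P)^\sharp=Se^{P^*}$. Applying $\sharp$ to the definition of $\Psi$ shows that $\Psi$ intertwines the two involutions. So $\Psi$ maps the fixed space of the first into the fixed space of the second. By averaging, the derivative of this restriction is still onto. By the Lyusternik--Graves theorem, the restriction maps every neighborhood of $0$ onto a neighborhood of $0$. This is the assertion. \qed

\end{document}
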